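\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,upgreek}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\RR}{\mathbb R}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sW}{\mathscr W}
\newcommand{\D}{\mathrm d}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\dist}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Wasserstein bounds without aperiodicity]{Subexponential bounds in Wasserstein distance for Markov processes without aperiodicity}
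\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the rate of convergence in the $\mathrm L^p$-Wasserstein distance of a continuous-time Markov process that satisfies a Foster--Lyapunov drift condition with a petite set, without assuming aperiodicity. Such a process need not converge in total variation. It converges in Wasserstein distance exactly when its semigroup has no nonzero imaginary eigenvalue, and the distance is then at most a sum of two terms. One is the subexponential or exponential term dictated by the drift. The other is an explicit function of the approximate imaginary eigenvalues, and carries no logarithmic loss. We prove a matching lower bound for compound Poisson processes with drift on the circle, and characterize polynomial convergence of residual lifetime processes by a Diophantine condition.
\end{abstract}

\maketitle

\section{Introduction}

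Rates of convergence of Markov processes are usually derived from two hypotheses: a drift condition, which brings the process back to a petite set, and aperiodicity. In continuous time, aperiodicity means that some skeleton chain is irreducible. This is necessary for convergence in total variation, but not for convergence in Wasserstein distance. For example, the residual lifetime of a renewal process with interarrival times $1$ and $\sqrt2$ has no irreducible skeleton, yet it converges weakly. In this article we remove aperiodicity from the main theorem of Sandri\'c, Arapostathis and Pang \cite{SAP} in continuous time, and identify the term that takes its place in the rate.

Throughout, $(\X,\dist)$ is a locally compact Polish metric space. The process $\{X(t)\}_{t\ge0}$ is a conservative, time-homogeneous strong Markov process on $\X$ with c\`adl\`ag paths and transition semigroup $\{P_t\}_{t\ge0}$.

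\subsection{Summary of the results}

We write $\upmu(f)=\int f\,\D\upmu$, and $\|\upmu\|=|\upmu|(\X)$ for the total variation norm. For $p\ge1$, the quantity $\sW_p^p(\upmu_1,\upmu_2)$ is the least expected value of $\dist^p$ over all couplings of $\upmu_1$ and $\upmu_2$. A Borel set $C$ is petite if $\int P_t(x,\cdot)\,\upchi(\D t)\ge\upnu_\upchi$ for all $x\in C$, for some probability measure $\upchi$ on $[0,\infty)$ and some nonzero measure $\upnu_\upchi$. Our standing hypothesis is that of \cite[Theorem 1.1]{SAP}, with irreducibility and aperiodicity deleted.

\medskip\noindent\textbf{(D)} There are a continuous $V\colon\X\to[1,\infty)$, a nondecreasing differentiable concave $\phi\colon[1,\infty)\to(0,\infty)$, a closed petite set $C$ on which $V$ is bounded, a point $x_0\in\X$, and constants $b>0$ and $\eta\ge1$, such that
\begin{equation}\label{drift}
P_tV(x)-V(x)\le\int_0^tP_s\bigl(b\Ind_C-\phi\circ V\bigr)(x)\,\D s\qquad\forall\,(t,x)\in[0,\infty)\times\X,
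\end{equation}
and
\begin{equation}\label{growth}
\inf_{x\in\X}\frac{\phi\circ V(x)}{(1+\dist(x,x_0))^\eta}>0.
\end{equation}

Put $\Phi(v)=\int_1^v\D s/\phi(s)$ and $r=\phi\circ\Phi^{-1}$. Under (D) the process is irreducible and has a unique invariant probability measure $\uppi$, with $\uppi(\phi\circ V)<\infty$; see Lemma~\ref{Lreg} and the discussion preceding it.

To measure how close the process is to being periodic with frequency $\xi\in\RR$, let $R_\xi=\int_0^\infty\E^{-(1+\I\xi)t}P_t\,\D t$ and
\[
\psi(\xi)=\inf\Bigl\{\uppi\bigl(|g-R_\xi g|\bigr)\colon\ g\colon\X\to\mathbb C\text{ Borel},\ |g|\le1,\ \uppi(|g|)\ge\tfrac12\Bigr\}.
\]
The function $\psi$ is even, $1$-Lipschitz and bounded by $2$. We will see that $\psi(\xi)=0$ exactly when $P_tg=\E^{\I\xi t}g$ for all $t$, for some bounded $g$ with $|g|=1$ $\uppi$-a.e. Finally, let
\[
\rho(t)=\sup_{\xi\ge1}\frac{\E^{-t\psi(\xi)}}{\xi},\qquad
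\omega_p(h)=\int_\X\sup_{0\le v\le h}\Exp_y\bigl[\dist(y,X(v))^p\bigr]\,\uppi(\D y).
\]
Clearly $\E^{-2t}\le\rho(t)\le1$, and $\rho(t)\downarrow0$ if $\psi>0$ on $[1,\infty)$. For $p\le\eta$ the modulus $\omega_p(h)$ is finite and tends to $0$ with $h$, as shown in the proof of the following theorem.

\begin{thm}\label{T1}
Assume \textup{(D)}, and let $p\in[1,\eta]$.
\begin{enumerate}
\item If $\psi>0$ on $(0,\infty)$, then $\sW_\eta(\updelta_xP_t,\uppi)\to0$ for every $x$. Otherwise, for $\uppi$-a.e.\ $x$, the measures $\updelta_xP_t$ do not converge to $\uppi$ even weakly.
\item If $\psi>0$ on $(0,\infty)$ and $\lim_{v\to\infty}\phi'(v)=0$, then there are $c,\bar c>0$ such that, for all $t,s\ge0$ and $x\in\X$,
\begin{equation}\label{main}
\sW_p^p(\updelta_xP_{t+s},\uppi)\le\bar c\,V(x)\Bigl(\frac1{r(t)}+\E^{-cs}\Bigr)^{1-p/\eta}+\bar c\,\omega_p\bigl(\rho(cs)\bigr).
\end{equation}
In particular, for each $\epsilon\in(0,1)$ there is $\bar c_\epsilon>0$ such that
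\begin{equation}\label{main2}
\sW_p^p(\updelta_xP_t,\uppi)\le\frac{\bar c_\epsilon V(x)}{r((1-\epsilon)t)^{1-p/\eta}}+\bar c\,\omega_p\bigl(\rho(c\epsilon t)\bigr).
\end{equation}
\item If $\psi>0$ on $(0,\infty)$ and $\lim_{v\to\infty}\phi'(v)>0$, then there are $c,\bar c>0$ such that, for all $t\ge0$ and $x\in\X$,
\begin{equation}\label{main3}
\sW_p^p(\updelta_xP_t,\uppi)\le\bar c\,V(x)\,\E^{-ct}+\bar c\,\omega_p\bigl(\rho(ct)\bigr).
\end{equation}
\end{enumerate}
\end{thm}

Thus aperiodicity is replaced by a condition that is necessary and sufficient for convergence. For aperiodic processes, the proof of \cite[Theorem 1.1]{SAP} bounds $\sW_p^p$ by a multiple of
\[
V(x)\bigl(t^{p-\eta}+t^{p-1}r(t)^{-(1-1/\eta)}\bigr).
\]
For linear $\phi$, that theorem gives an exponential rate only when $p=1$. The quantity $r(t)^{-(1-p/\eta)}$ is a weighted geometric mean of the two terms above, so it is at most their sum.

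This gain in the first term is not new by itself. For aperiodic processes, a bound by a multiple of $V(x)r(t)^{-(1-p/\eta)}$, with no second term, follows from \cite[Theorem 3.2]{DFG} and \cite[Theorem 6.15]{Villani}. The lower bounds for tempered Langevin diffusions in \cite[Theorem 2.3]{MX} show that the exponent $1-p/\eta$ cannot be increased. What is new is a rate for the processes to which those results do not apply. They may stay at total variation distance $2$ from $\uppi$ at all times.

The proof rests on a statement that does not involve the metric (Proposition~\ref{Pshift}). Up to a small error in total variation, $\updelta_xP_{t+s}$ is obtained by starting from $\uppi$ and running the process for a suitable random time of order at most $\rho(cs)$.

\subsection{A class of L\'evy processes on the circle}

We next show that the second term in Theorem~\ref{T1} is attained. Let $\X=\RR/\mathbb Z$ and $\dist(x,y)=|x-y|^\alpha$, where $\alpha\in(0,1]$ and $|\cdot|$ is the distance to the nearest integer. Let $X$ move at unit speed and, at the epochs of a unit rate Poisson process, make independent jumps distributed as a random variable $J$.

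Since $\int_0^1P_t(x,\cdot)\,\D t$ dominates $\E^{-1}$ times Lebesgue measure, (D) holds with $V\equiv1$, $C=\X$, $\phi(v)=v$, $b=1$ and any $\eta$. The measure $\uppi$ is Lebesgue measure. Put $\kappa_j=\Exp[1-\cos(2\pi jJ)]$.

\begin{thm}\label{T2}
Suppose that $\kappa_j>0$ for all $j\ge1$, and let $p\in[1,1/\alpha]$. Then $\psi>0$ on $(0,\infty)$, the modulus $\omega_p(h)$ has exact order $h^{\alpha p}$ on $(0,1]$, and there is $\bar c\ge1$ such that
\[
\bar c^{-1}\,\omega_p\bigl(\rho(\bar ct)\bigr)\le\sW_p^p(\updelta_xP_t,\uppi)\le\bar c\,\omega_p\bigl(\rho(t/\bar c)\bigr)\qquad\forall\,(t,x)\in[0,\infty)\times\X.
\]
The same bounds hold with $\rho(t)$ replaced by $\tilde\rho(t)=\sup_{j\ge1}j^{-1}\E^{-t\kappa_j}$.
\end{thm}

The hypothesis says only that $J$ is not confined to a finite subgroup. If $J$ is discrete, then $\updelta_xP_t$ is singular with respect to $\uppi$ for every $t$.

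\subsection{Literature review}

A positive Harris recurrent process converges in total variation if and only if it has an irreducible skeleton \cite[Theorem 6.1]{MT2}. Subexponential rates under that assumption are obtained in \cite{FR,DFG}, and lower bounds in \cite{BM}. The Wasserstein bounds of \cite{SAP,MX} also concern aperiodic processes. Those of \cite{But,DFM} dispense with irreducibility, but require the dynamics to contract a bounded metric.

Weak convergence under a non-lattice condition is classical for regenerative and Markov renewal processes \cite{Miller,Sigman,Als}, and Theorem~\ref{T1}\,(i) is close to those results. Remainders in the renewal theorem under Diophantine or Cram\'er conditions were studied by Carlsson \cite{Car}, Blanchet and Glynn \cite{BG}, and Boyer \cite{Boyer}. Boyer also observed that the complex zeros governing the remainder form an approximate group; Lemma~\ref{Lzeta}\,(i) is a version of this idea. These scalar results do not cover (D), because a Harris process need not be regenerative, even in the wide sense \cite{QG}. Sharp Diophantine rates for random walks on the circle, related to Theorem~\ref{T2}, are given in \cite{HS,BB}.

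Approximate eigenfunctions were used by Dolgopyat \cite{Dol} to study mixing of flows. For bounded semigroups, resolvent bounds on the imaginary axis yield decay rates with a logarithmic loss \cite{BD}. For polynomial bounds the loss can be removed in Hilbert space, but not in general \cite{BT}. Here $\psi$ plays the role of the reciprocal of a resolvent norm, and positivity removes the loss.

The proof borrows Nummelin's splitting \cite{Num}, the time-dependent Lyapunov function of \cite{DFG}, cutoffs of Ehrenpreis type \cite[Chapter 1]{Hor}, and Ingham's construction of compactly supported densities with fast Fourier decay \cite{Ing}.

\subsection{Organization of the article}

Section~\ref{S2} contains the auxiliary lemmas and the proofs of Theorems~\ref{T1} and~\ref{T2}. Section~\ref{S3} gives explicit rates and treats residual lifetime processes. Section~\ref{S4} lists what remains open.

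\section{Proofs of the main results}\label{S2}

In this section (D) is in force and $G=\phi\circ V$. We write $A\lesssim B$ if $A$ is at most a constant times $B$, where the constant depends only on the process, the data in (D), and $p$. The letter $c$ denotes a positive constant of this kind, which may change from line to line. Our Fourier transform is $\hat f(\xi)=\int\E^{-\I\xi v}f(v)\,\D v$.

We begin by splitting the process. By \eqref{drift}, $\int_0^\infty P_t(x,C)\,\D t=\infty$ for every $x$. Since $C$ is petite, the process is irreducible, and so is the chain with kernel $\bar P=\int_0^1P_t\,\D t$. An irreducible chain on a Polish space has an accessible small set \cite[Theorem 5.2.2]{MT}. That is, there are an integer $m_0$, a nonzero measure $\upnu_0$ and a set $D$, such that $\bar P^{m_0}(y,\cdot)\ge\upnu_0$ for $y\in D$, and $R_0\Ind_D>0$ everywhere.

For $x\in C$ we have $\int P_tR_0\Ind_D(x)\,\upchi(\D t)\ge\upnu_\upchi(R_0\Ind_D)>0$. Truncating both time integrals gives $\inf_{x\in C}\int_0^{L_0}P_t(x,D)\,\D t>0$ for some $L_0$. Applying $\bar P^{m_0}$, we obtain $L<\infty$, $q>0$ and a probability measure $\upnu$ such that
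\begin{equation}\label{minor}
\int_0^L\E^{-t}P_t(x,\cdot)\,\D t\ge q\,\upnu\qquad\forall\,x\in C.
\end{equation}
After restricting and renormalizing $\upnu$, we may assume that it is carried by a sublevel set $\Y$ of $V$.

Let $\varkappa(x,\cdot)\le\Ind_\Y$ be a jointly measurable density of $q\Ind_C(x)\upnu$ with respect to the left side of \eqref{minor}. Let $0=S_0<S_1<\cdots$ be a unit rate Poisson process independent of $X$. Using independent uniform variables, mark $S_j$, $j\ge1$, with probability
\[
\Ind_{\{S_j-S_{j-1}\le L\}}\,\varkappa\bigl(X(S_{j-1}),X(S_j)\bigr).
\]
The construction starts afresh at each $S_j$. If $\mathcal G_j$ is its history up to $S_j$, then
\begin{equation}\label{mark}
\Prob_x\bigl(S_{j+1}\text{ is marked},\ X(S_{j+1})\in\cdot\mid\mathcal G_j\bigr)=q\,\Ind_C(X(S_j))\,\upnu.
\end{equation}
Denote the marked times by $T=T_1<T_2<\cdots$, and put $Y_0=X(0)$ and $Y_n=X(T_n)$. Since the Poisson gaps are exponential, for $F\ge0$ we have
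\begin{equation}\label{comp}
\Exp_x\int_0^TF(s,X(s))\,\D s=\Exp_x\sum_{0<S_j\le T}F(S_j,X(S_j)).
\end{equation}

If $\lim\phi'>0$, we replace $\phi$ by $\phi(1)+\gamma(v-1)$, with $\gamma\in(0,\phi(1)]$ small. The new function is smaller than the old one and comparable to it. So (D) still holds, and now $r(t)=\phi(1)\E^{\gamma t}$. With this convention, in both cases of Theorem~\ref{T1},
\begin{equation}\label{rprop}
\frac{b(1+q^{-1})}{r(0)}\,r(t)\le\frac12\Phi^{-1}(t)+\mathrm{const},\qquad r(t+s)\le\frac{r(t)r(s)}{r(0)}.
\end{equation}
The second inequality holds because $(\log r)'=\phi'\circ\Phi^{-1}$ is nonincreasing. Note also that $(\Phi^{-1})'=r$, and that by Jensen's inequality
\begin{equation}\label{PG}
P_sG\le\phi(V+bs)\le G+b\phi'(1)s.
\end{equation}

\begin{lem}\label{Lreg}
The following hold for all $x\in\X$.
\begin{enumerate}
\item $\Exp_x\bigl[\Phi^{-1}(T)+\int_0^TG(X(s))\,\D s\bigr]\lesssim V(x)$, and $Y_1$ has law $\upnu$ under $\Prob_x$.
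\item With $\mm=\Exp_\upnu T$, the unique invariant probability measure is
\begin{equation}\label{cycle}
\uppi(f)=\frac1\mm\Exp_\upnu\int_0^Tf(X(s))\,\D s=\frac1\mm\Exp_\upnu\sum_{0\le S_j<T}f(X(S_j)).
\end{equation}
For $f\ge0$ and every interval $A$ of length one,
\begin{equation}\label{occ}
\Exp_x\int_{A\cap[T,\infty)}f(X(s))\,\D s\lesssim\uppi(f).
\end{equation}
Moreover, $\uppi(G)<\infty$ and $\sup_tP_tG(x)\lesssim V(x)$.
\item There is $c_1$ such that $\Prob_x(T_n>t+c_1n)\lesssim V(x)/r(t)$ for all $n\ge1$ and $t\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $V_t=V(X(t))$. By \eqref{drift}, $V_t+\int_0^t(G-b\Ind_C)(X(s))\,\D s$ is a right-continuous supermartingale. It remains one when the auxiliary variables are added to the initial $\sigma$-algebra, and then $T$ is a stopping time.

As in \cite{DFG}, let $H(t,v)=\Phi^{-1}(t+\Phi(v))$. Then $\partial_tH=\phi(v)\partial_vH$. The derivative $\partial_vH=r(t+\Phi(v))/r(\Phi(v))$ is nonincreasing in $v$ and at most $r(t)/r(0)$. Summing the tangent line inequality in $v$ over finer and finer partitions gives
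\[
H(t,V_t)\le V_0+\int_0^t\partial_tH(s,V_s)\,\D s+\int_0^t\partial_vH(s,V_{s-})\,\D V_s.
\]
The terms containing $G$ cancel, and $H(t,v)\ge\Phi^{-1}(t)$. After localization we obtain
\[
\Exp_x\Phi^{-1}(T\wedge t)\le V(x)+\frac b{r(0)}\Exp_x\int_0^{T\wedge t}r(s)\Ind_C(X(s))\,\D s.
\]
For nondecreasing $w\ge0$ we have
\[
\Exp_x\int_0^{T\wedge t}w(s)\Ind_C(X(s))\,\D s\le(1+q^{-1})\,\Exp_xw(T\wedge t).
\]
Indeed, apply \eqref{comp}. The term with $S_j=T$ is at most $w(T\wedge t)$. On $\{S_j<T\}$, \eqref{mark} gives $\Ind_C(X(S_j))=q^{-1}\Prob_x(T=S_{j+1}\mid\mathcal G_j)$, and the events $\{T=S_{j+1}\}$ are disjoint.

Taking $w=r$, using \eqref{rprop} and letting $t\to\infty$ gives $\Exp_x\Phi^{-1}(T)\lesssim V(x)$. Taking $w=1$ and stopping the supermartingale bounds the integral of $G$. Since $T<\infty$ a.s., \eqref{mark} shows that $Y_1$ has law $\upnu$.

(ii) Under $\Prob_\upnu$, the integrals of a bounded $f(X(s))$ over $[0,t]$ and over $[T,T+t]$ have the same mean. Hence the first expression in \eqref{cycle} is invariant. It equals the second by \eqref{comp}, and uniqueness follows from irreducibility.

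If $S_{j+1}$ is marked and lies in $A$, then $S_j$ lies in a fixed interval of length $L+1$. So \eqref{mark} gives $\sum_{n\ge1}\Prob_x(T_n\in A,\,Y_n\in\cdot)\le(L+2)\upnu$. The left side of \eqref{occ} is therefore at most
\[
(L+2)\int_0^\infty\Exp_\upnu\bigl[f(X(v));v<T\bigr]\,\D v=(L+2)\,\mm\,\uppi(f).
\]
By (i), $\uppi(G)<\infty$. By (i) and \eqref{occ}, $\int_{t-1}^tP_sG(x)\,\D s\lesssim V(x)$ for $t\ge1$. The last claim now follows from \eqref{PG} and $G\lesssim V$.

(iii) Let $c_0=\sup_{y\in\Y}\Exp_y\int_0^Tr(s)\,\D s/r(0)$. For $y\in\Y$ and $w\ge0$, \eqref{rprop} and convexity give
\[
\Exp_y\Phi^{-1}(w+T)\le\Phi^{-1}(w)+c_0r(w)\le\Phi^{-1}(w+c_0).
\]
Hence $\Exp_y\Phi^{-1}((w+T-c_0)^+)\le\Phi^{-1}(w\vee c_0)\le\Phi^{-1}(w)+\Phi^{-1}(c_0)$. By induction,
\[
\Exp_x\Phi^{-1}\bigl((T_n-c_0(n-1))^+\bigr)\lesssim V(x)+n.
\]
Since $\Phi^{-1}(t+n)\ge nr(t)$, Markov's inequality gives the claim with $c_1=c_0+1$.
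\end{proof}

We now analyze $t\mapsto\updelta_xP_t$ by frequency, starting with the low frequencies. For $\Re z\ge0$ define
\[
M_zg(x)=\Exp_x\bigl[\E^{-zT}g(Y_1)\bigr],\qquad Q_zf(x)=\Exp_x\int_0^T\E^{-zs}f(X(s))\,\D s,\qquad\Pi g=\upnu(g).
\]
Since $Y_1$ has law $\upnu$,
\begin{equation}\label{Mbound}
|M_zg(x)|\le\upnu(|g|)\qquad\forall\,x\in\X.
\end{equation}

\begin{lem}\label{Llow}
There exist $a\in(0,1)$ and a Schwartz function $k_0$ with the following properties.
\begin{enumerate}
\item $|\xi|\sup_\Y|g|\lesssim\sup_\Y|g-M_{\I\xi}g|$ for bounded $g$ and $|\xi|\le a$.
\item For each $s\ge2\E/a$ there is a real Schwartz function $k$ with $|k|\le|k_0|$, $\hat k=1$ on $[-a,a]$, and $\int_{|v|\ge s}|k(v)|\,\D v\lesssim\E^{-cs}$, such that for all $x\in\X$, $t\ge0$ and $w\ge t+s$,
\[
\Bigl\|\int_0^\infty k(w-v)\,\updelta_xP_v\,\D v-\uppi\Bigr\|\lesssim V(x)\Bigl(\frac1{r(t)}+\E^{-cs}\Bigr).
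\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta\in(0,1]$. Consider functions on $\{\Re z\ge0,\ |z|\le\delta\}$ whose values are operators on the bounded Borel functions on $\Y$. Call such a function admissible if it has the form
\[
g\mapsto\sum_{j\ge0}z^j\int_{[0,\infty)\times\Y}\E^{-zv}g(y')\,\Gamma_j(y;\D v,\D y'),
\]
with complex kernels $\Gamma_j$ satisfying
\[
\sum_{j\ge0}\delta^j\sup_{y\in\Y}\int\frac{r(v)}{r(0)}\,|\Gamma_j|(y;\D v,\D y')<\infty.
\]
Its norm is the infimum of the last sum over all representations. The norm dominates the operator norm at each $z$, and is submultiplicative by \eqref{rprop}. Absolutely convergent series of admissible functions are admissible.

Let $D_zg(y)=\Exp_y\bigl[g(Y_1)\int_0^T\E^{-zv}\,\D v\bigr]$. It is admissible by Lemma~\ref{Lreg}\,(i), and $M_z=\Pi-zD_z$. Hence
\[
I-M_z=(I-\Pi+z\Pi)E_z,\qquad\text{where}\quad E_z=I-\Pi+\Pi D_z+z(I-\Pi)D_z.
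\]
The operator $E_0$ is invertible, with $E_0^{-1}g=g-\upnu(D_0g-g)/\mm$. In particular, $E_0^{-1}\Pi=\Pi/\mm$.

The norm of $E_z-E_0$ tends to $0$ with $\delta$. Indeed, $z(I-\Pi)D_z$ has norm $O(\delta)$, and
\[
\Pi(D_z-D_0)g=\Exp_\upnu\Bigl[g(Y_1)\int_0^T(\E^{-zv}-1)\,\D v\Bigr].
\]
The part $v>A$ of this integral has norm at most $2\Exp_\upnu\int_{A\wedge T}^Tr(v)\,\D v/r(0)$, which is small for large $A$. In the part $v\le A$, write $\E^{-zv}-1=-z\int_0^v\E^{-zw}\,\D w$; this gives norm at most $\delta A^2r(A)/r(0)$. By a Neumann series, we can fix $\delta$ so that $E_z^{-1}$ is admissible. Put $a=\delta/6$. For $z\ne0$,
\begin{equation}\label{inv}
z(I-M_z)^{-1}=E_z^{-1}\bigl(z(I-\Pi)+\Pi\bigr),
\end{equation}
which proves (i).

Let $|f|\le1$ and $F(v)=P_vf(x)\Ind_{\{v\ge0\}}$. For $\Re z>0$, splitting at the times $T_n$ shows that the Laplace transform of $F$ is $Q_zf(x)+M_z(I-M_z)^{-1}Q_zf(x)$. By \eqref{inv} and Lemma~\ref{Lreg}\,(i), for $|z|\le\delta$,
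\begin{equation}\label{series}
z\int_0^\infty\E^{-zv}F(v)\,\D v=\sum_{j\ge0}z^j\int\E^{-zv}\,\upmu_j(\D v),\qquad\sum_{j\ge0}\delta^j\int r\,\D|\upmu_j|\lesssim V(x),
\end{equation}
for some complex measures $\upmu_j$ on $[0,\infty)$. Letting $z\to0$ gives $\upmu_0([0,\infty))=\upnu(Q_0f)/\mm=\uppi(f)$.

Choose a smooth even $\hat k_0$ with $\Ind_{[-2a,2a]}\le\hat k_0\le\Ind_{[-3a,3a]}$. Put $m=\lfloor as/\E\rfloor\ge2$ and
\[
k(v)=k_0(v)\Bigl(\frac{\sin(av/m)}{av/m}\Bigr)^m.
\]
Then $\hat k$ is the convolution of $\hat k_0$ with $m$ uniform densities on $[-a/m,a/m]$. So $\hat k=1$ on $[-a,a]$, $\hat k=0$ outside $[-4a,4a]$, and $|\hat k^{(l)}|\le(m/a)^l$ for $l\le m$. By Leibniz's rule,
\[
\bigl|(\xi^j\hat k)^{(m)}\bigr|\le(4a)^j\Bigl(\frac j{4a}+\frac ma\Bigr)^m\le\delta^j\Bigl(\frac ma\Bigr)^m.
\]
Thus $|k^{(j)}(v)|\lesssim\delta^j(m/(a|v|))^m$. This estimate and Bernstein's inequality give, respectively,
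\[
\int_{|v|\ge s}|k^{(j)}|\lesssim\delta^j\E^{-cs},\qquad\int_\RR|k^{(j)}|\le(4a)^j\int_\RR|k_0|.
\]
Multiply \eqref{series} by $\hat k(\Im z)$, invert the Fourier transform, and let $\Re z\downarrow0$. This yields $(k*F)'=\sum_jk^{(j)}*\upmu_j$. The right side has integral $\uppi(f)$, and $k*F$ vanishes at $-\infty$. Hence, for $w\ge t+s$,
\[
|k*F(w)-\uppi(f)|\le\sum_j\int_w^\infty|k^{(j)}*\upmu_j|\lesssim\sum_j\delta^j\Bigl(|\upmu_j|([t,\infty))+\E^{-cs}\|\upmu_j\|\Bigr).
\]
By \eqref{series}, this proves (ii).
\end{proof}

For the higher frequencies we use a scalar substitute for $\psi$. Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the norms of $\mathrm L^1(\upnu)$ and $\mathrm L^2(\upnu)$. By \eqref{Mbound}, $M_{\I\xi}$ is a contraction on both spaces. For Borel $u\colon\X\to\mathbb C$ with $|u|=1$, put
\[
Z(\xi,u)=\E^{-\I\xi T}u(Y_1)\overline{u(Y_0)},\qquad\zeta(\xi)=\inf_u\bigl|1-\Exp_\upnu Z(\xi,u)\bigr|.
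\]
The function $\zeta$ is even and at most $2$.

If $Z$ and $Z'$ have modulus one, then $1-ZZ'=(2-Z-Z')-(1-Z)(1-Z')$ and $|1-Z||1-Z'|\le\Re(2-Z-Z')$. Consequently,
\begin{equation}\label{prod}
|1-\Exp_\upnu ZZ'|\le2\,|2-\Exp_\upnu Z-\Exp_\upnu Z'|.
\end{equation}

\begin{lem}\label{Lzeta}
For all $\xi,\xi'\in\RR$ the following hold.
\begin{enumerate}
\item $\zeta(\xi-\xi')\le2\zeta(\xi)+2\zeta(\xi')$.
\item $\zeta(\xi)\|g\|_2\le5\|g-M_{\I\xi}g\|_2$ for $g\in\mathrm L^2(\upnu)$.
\item $|\xi|\lesssim\zeta(\xi)$ if $|\xi|\le a$.
\item $\psi(\xi)\lesssim\zeta(\xi)\lesssim\psi(\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{prod}. Write $M=M_{\I\xi}$.

(ii) Let $\|g\|_1=1$ and $\epsilon=\|g-Mg\|_1$, and write $Mg=u|Mg|$ with $|u|=1$. Since $|Mg|\le1$, we have $\|u-Mg\|_1=1-\|Mg\|_1\le\epsilon$. So $\|u-g\|_1\le2\epsilon$ and $\|u-Mu\|_1\le3\epsilon$. As $1-\Exp_\upnu Z(\xi,u)=\upnu(\bar u(u-Mu))$, we obtain for every $g$
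\begin{equation}\label{L1}
\zeta(\xi)\|g\|_1\le3\|g-Mg\|_1.
\end{equation}
Now use $\|g\|_2\le\|g-Mg\|_2+\|g\|_1$ and $\zeta\le2$.

(iii) Take any $u$ with $|u|=1$. Put $Z=Z(\xi,u)$, $\epsilon=|1-\Exp_\upnu Z|$ and $Bg(y)=\Exp_y[(Z-1)g(Y_1)]$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{conj}
\bar uM(ug)=(\Pi+B)g,\qquad\|B\|_{2\to2}^2\le\Exp_\upnu|Z-1|^2\le2\epsilon.
\end{equation}
Let $g_1=Mu$ and $g_2=M^2u$. Then $\bar u(g_2-g_1)=\upnu(B1)+B^21$, so $\|g_2-g_1\|_1\le3\epsilon$. Since $\|g_1\|_1\ge|\Exp_\upnu Z|$, it follows that
\[
|g_2|\le1,\qquad\|g_2\|_1\ge1-4\epsilon,\qquad\sup|g_2-Mg_2|\le3\epsilon.
\]
Lemma~\ref{Llow}\,(i) gives $|\xi|(1-4\epsilon)\lesssim\epsilon$, and (iii) follows.

(iv) Keep the same notation. Conditioning on the first Poisson step and using \eqref{mark}, we have for every $x$
\begin{equation}\label{appr}
|g_2(x)-R_\xi g_2(x)|=\bigl|\Exp_x\bigl[\E^{-\I\xi S_1}(g_1-g_2)(X(S_1));\,T=S_1\bigr]\bigr|\le3\epsilon.
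\end{equation}
Hence $R_0(1-|g_2|)\le1-|g_2|+3\epsilon$. Iterating and using \eqref{cycle},
\begin{equation}\label{unim}
\mm\,\uppi(1-|g_2|)\le\sum_{j\ge0}\min\bigl\{(4+3j)\epsilon,\ \Prob_\upnu(S_j<T)\bigr\}.
\end{equation}
The right side does not depend on $\xi$ and tends to $0$ with $\epsilon$. So $\psi(\xi)\le3\epsilon$ whenever $\epsilon$ is below a fixed threshold. Since $\psi\le2$, this gives $\psi\lesssim\zeta$.

Conversely, let $|g|\le1$, $\uppi(|g|)\ge\frac12$ and $\epsilon=\uppi(|g-R_\xi g|)$. Optional stopping along the Poisson times gives
\[
g(y)-Mg(y)=\Exp_y\sum_{0\le S_j<T}\E^{-\I\xi S_j}(g-R_\xi g)(X(S_j)).
\]
By \eqref{cycle}, $\|g-Mg\|_1\le\mm\epsilon$. Stopping at $T\wedge S_l$ instead gives $\uppi(|g-Mg|)\le l\epsilon+2\Prob_\uppi(T>S_l)$. Fix $l$ with $\Prob_\uppi(T>S_l)\le\frac1{16}$. If $\epsilon\le1/(8l)$, then $\|g\|_1\ge\uppi(|Mg|)\ge\frac14$ by \eqref{Mbound}, and \eqref{L1} yields $\zeta(\xi)\le12\mm\epsilon$. Since $\zeta\le2$, this gives $\zeta\lesssim\psi$.
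\end{proof}

The powers of $M_{\I\xi}$ need not decay at the rate $\zeta(\xi)$, because $M_{\I\xi}$ may act almost as a rotation. The next lemma removes the rotation by averaging over the exponent. It is the finiteness of $\Exp_\upnu T$ that allows this to be done with exponents of order $n$. Put $\zeta_*(\xi)=\inf_{|\theta|\le a/2}\zeta(\xi+\theta)$.

\begin{lem}\label{Lrand}
There are an integer $c_2$ and a constant $c_3>0$ such that, for each $n\ge1$, there is a random integer $N\in[2,c_2n]$ satisfying
\[
\bigl\|\Exp\,M_{\I\xi}^{N-2}\bigr\|_{2\to2}\lesssim\frac{\E^{-c_3n\zeta_*(\xi)}}{n\,\zeta(\xi)}\qquad\text{whenever }\zeta(\xi)>0.
\]
\end{lem}

\begin{proof}
Write $M=M_{\I\xi}$ and $A_\ell(z)=(\ell+1)^{-1}\sum_{j=0}^\ell z^j$. By Lemma~\ref{Lzeta}\,(ii),
\begin{equation}\label{AM}
\|A_\ell(M)\|_{2\to2}\le\min\Bigl\{1,\frac{10}{(\ell+1)\zeta(\xi)}\Bigr\}.
\end{equation}
We also need the scalar bound
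\begin{equation}\label{Az}
|A_\ell(z)|\le\exp\bigl(-c\min\{1,\ell|1-z|\}^2\bigr),\qquad|z|\le1,\quad\ell\ge1.
\end{equation}
To prove it, let $l$ be the largest integer with $2l\le\ell+1$ and $(l-1)|1-z|\le1$. Then
\[
|1-z^l|\ge\tfrac12l|1-z|\ge\tfrac14\min\{1,\ell|1-z|\}.
\]
At least half of the terms of $A_\ell$ can be grouped in pairs $z^j+z^{j+l}$. Each pair has modulus at most $(4-|1-z^l|^2)^{1/2}$, which gives \eqref{Az}.

For $1\le j\le n$, let $\ell_j$ be the least integer $\ell\ge1$ with $\Prob_\upnu(T>\ell)\le j/n$. These are quantiles of $\lceil T\rceil$. Comparing sums with integrals, we get
\begin{equation}\label{quant}
\sum_{j=1}^n\ell_j\le n(\mm+1),\qquad\sum_{j=1}^nF(\ell_j)\ge n\,\Exp_\upnu F(T)-1
\end{equation}
for every nondecreasing $F$ with values in $[0,1]$.

Let $\epsilon_0\le1/128$ be a small constant, specified below, and let $\ell_0=\lceil20/\epsilon_0\rceil$. Let $N-2$ have generating function $A_n(z)\Theta(z)$, where
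\[
\Theta(z)=z^nA_{\ell_0}(z)^n\prod_{j=1}^nA_{\ell_j}(z).
\]
By \eqref{quant}, $N\lesssim n$. By \eqref{AM}, it remains to prove that $\|\Theta(M)\|_{2\to2}\lesssim\E^{-cn\zeta_*(\xi)}$. If $\zeta(\xi)\ge\epsilon_0$, then $\|\Theta(M)\|_{2\to2}\le2^{-n}$, which suffices because $\zeta_*\le2$.

Suppose that $\zeta(\xi)<\epsilon_0$. By \eqref{conj}, $M$ is unitarily equivalent to $\Pi+B$ with $\|B\|_{2\to2}\le\sqrt{2\epsilon_0}\le\frac18$. As $\Pi$ is an orthogonal projection of rank one, the spectrum of $M$ lies within $\sqrt{2\epsilon_0}$ of $\{0,1\}$. Its resolvent has norm at most $8$ on the circles $|z|=\frac14$ and $|z-1|=\frac14$, and the Riesz projection of the second circle has rank one. So $M$ has an eigenvalue $\lambda$ with $|\lambda|\le1$, $|1-\lambda|\le\sqrt{2\epsilon_0}$, and
\[
\|\Theta(M)\|_{2\to2}\le2|\Theta(\lambda)|+2\cdot4^{-n}.
\]
By \eqref{Az} and \eqref{quant}, $|\Theta(\lambda)|\lesssim\E^{-cn\Lambda}$, where
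\[
\Lambda=1-|\lambda|+\Exp_\upnu\bigl[\min\{1,|1-\lambda|T\}^2\bigr].
\]
We finish by showing that $\zeta_*(\xi)\lesssim\Lambda$.

Let $Mg=\lambda g$ with $\|g\|_1=1$, and write $Mg=u|Mg|$ with $|u|=1$. Then $\|u-\lambda g\|_1=1-|\lambda|$, so $\|Mu-\lambda u\|_1\le2(1-|\lambda|)$. Thus $Z=Z(\xi,u)$ satisfies $|\Exp_\upnu Z-\lambda|\le2(1-|\lambda|)$.

The function $\theta\mapsto\Exp_\upnu\sin(\theta T)$ is continuous and has derivative $\mm>0$ at $0$. If $\epsilon_0$ is small enough, there is therefore $\theta$ with
\[
|\theta|\le2|1-\lambda|/\mm\le a/2,\qquad\Exp_\upnu\sin(\theta T)=\Im\lambda.
\]
For $Z'=\E^{-\I\theta T}$, the number $\lambda+\Exp_\upnu Z'$ is real. Now \eqref{prod} gives
\[
\zeta(\xi+\theta)\le4(1-|\lambda|)+2\Re(1-\lambda)+2\Exp_\upnu[1-\cos(\theta T)]\lesssim\Lambda,
\]
where we used $2\Re(1-\lambda)=1-|\lambda|^2+|1-\lambda|^2$.
\end{proof}

From now on $N$ is taken independent of everything else. For $k$ as in Lemma~\ref{Llow}, let
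\[
K(v)=\Ind_{\{v\ge0\}}-\int_{-\infty}^vk(w)\,\D w.
\]
Since $\int k=1$, we have $|K(v)|\le\int_{|w|\ge|v|}|k|$. In particular, $K$ is bounded and integrable.

\begin{lem}\label{Lhigh}
Suppose that $\psi>0$ on $(0,\infty)$. For bounded $f\ge0$, uniformly in $x$, $w$, $n$ and the parameter $s$ of $k$,
\[
\Bigl|\int_0^\infty K(w-v)\,\Exp_x\bigl[f(X(v));\,T_N\le v\bigr]\,\D v\Bigr|\lesssim\rho(cn)\,\uppi(f).
\]
\end{lem}

\begin{proof}
Put
\[
n_0=\frac{c_3n}6,\qquad h=\sup_{\xi\ge a/2}\frac{\E^{-n_0\zeta(\xi)}}\xi,\qquad\Xi=\frac1{\E h}.
\]
The continuous function $\psi$ is bounded below on $[a/2,1]$, and $\rho(t)\ge\E^{-2t}$. So Lemma~\ref{Lzeta}\,(iv) gives $h\lesssim\rho(cn)$.

For $n'\ge1$ let $F(v)=\Exp_x[f(X(v));\,T_N\le v<T_{N+n'}]$. By dominated convergence, it suffices to prove $\sup|K*F|\lesssim h\,\uppi(f)$ uniformly in $n'$. The function $F$ is nonnegative and integrable. With $M=M_{\I\xi}$,
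\[
\hat F(\xi)=M\,\bigl(\Exp\,M^{N-2}\bigr)\Bigl(\sum_{j<n'}M^j\Bigr)M\,Q_{\I\xi}f(x).
\]
We have $\|Q_{\I\xi}f\|_1\le\mm\,\uppi(f)$ by \eqref{cycle}. Apply \eqref{Mbound} to the two outer factors $M$, and Lemma~\ref{Lrand} and \eqref{AM} to the inner factors. This gives
\[
|\hat F(\xi)|\lesssim\uppi(f)\,\frac{\E^{-6n_0\zeta_*(\xi)}}{n\,\zeta(\xi)^2}.
\]

We use Esseen's smoothing inequality \cite[Chapter V, Theorem 2]{Petrov}. Let $H_1$ be bounded and nondecreasing, and let $H_2$ be differentiable, of bounded variation, and with the same limits as $H_1$ at $\pm\infty$. If $h_1,h_2$ are their Fourier--Stieltjes transforms, then
\[
\sup|H_1-H_2|\lesssim\int_{-\Xi}^\Xi\frac{|h_1(\xi)-h_2(\xi)|}{|\xi|}\,\D\xi+\frac{\sup|H_2'|}\Xi.
\]
Take $H_1(w)=\int_{-\infty}^wF$ and $H_2=k*H_1$. Then $H_1-H_2=K*F$. By \eqref{occ} and $|k|\le|k_0|$, we have $|H_2'|\lesssim\uppi(f)$. Since $\hat k=1$ on $[-a,a]$,
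\[
\sup|K*F|\lesssim\uppi(f)\,(h+\mathcal I),\qquad\mathcal I=\int_{a\le\xi\le\Xi}\frac{\E^{-6n_0\zeta_*(\xi)}}{n\,\zeta(\xi)^2\,\xi}\,\D\xi.
\]

It remains to show that $\mathcal I\lesssim h$. For $1\le j\le\Xi/a$, put
\[
I_j=[ja,(j+1)a]\cap[a,\Xi],\qquad\zeta_j=\inf\bigl\{\zeta(\xi)\colon(j-\tfrac12)a\le\xi\le(j+\tfrac32)a\bigr\}.
\]
By Lemma~\ref{Lzeta}\,(i) and (iii), the set $\{\xi\in I_j\colon\zeta(\xi)\le v\}$ has diameter $\lesssim v$. Also, $\zeta\ge1/n_0$ on $[a,\Xi]$ by the definition of $h$. Hence $\int_{I_j}\zeta^{-2}\lesssim n$. The definition of $h$ also gives $\E^{-n_0\zeta_j}\lesssim hj$. Therefore
\[
\mathcal I\lesssim\sum_{j\le\Xi/a}\frac{\E^{-6n_0\zeta_j}}j\lesssim h\sum_{j\le\Xi/a}\E^{-5n_0\zeta_j}.
\]
Let $l\ge1$ be an integer, and suppose that $n_0\zeta_j<l$ and $n_0\zeta_{j'}<l$ with $j'\ge j+3$. By Lemma~\ref{Lzeta}\,(i), there is $\xi\in[a,(j'-j+2)a]$ with $n_0\zeta(\xi)\le4l$. Then $\xi\ge\E^{-4l}/h$, so $j'-j\ge c\,\E^{-4l}/h$. Thus the number of $j\le\Xi/a$ with $n_0\zeta_j<l$ is $\lesssim\E^{4l}$. The last sum above is consequently $\lesssim\sum_l\E^{4l}\E^{-5(l-1)}<\infty$.
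\end{proof}

We now combine the low and high frequencies.

\begin{proposition}\label{Pshift}
Suppose that $\psi>0$ on $(0,\infty)$. There are $c_4,c_5,s_0>0$ with the following property. Let $x\in\X$, $t\ge0$, $s\ge s_0$ and $h=c_5\rho(c_4s)$. Then $h\le1$, and there is a signed measure $\upbeta$ with $|\upbeta|\le\frac12\uppi$ such that the probability measures
\[
\upmu'=\frac1h\int_{t+s-h}^{t+s}\updelta_xP_v\,\D v,\qquad\upmu''=\bigl(\tfrac12\uppi-\upbeta\bigr)+\bigl(\tfrac12\uppi+\upbeta\bigr)P_h
\]
satisfy
\begin{equation}\label{shift}
\|\upmu'-\upmu''\|\lesssim V(x)\Bigl(\frac1{r(t)}+\E^{-cs}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Take $k$ from Lemma~\ref{Llow} with parameter $s/3$, and $N$ from Lemma~\ref{Lrand} with $n=\lfloor s/(3c_1c_2)\rfloor$. Put $\sigma=T_N$ and
\[
\mathcal E=\Prob_x(\sigma>t+s/3)+\E^{-cs}.
\]
By Lemma~\ref{Lreg}\,(iii), $\mathcal E$ is bounded by a multiple of the right side of \eqref{shift}.

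Let $\uplambda_v=\Prob_x(X(v)\in\cdot\,,\ \sigma\le v)$, with $\uplambda_v=0$ for $v<0$. Put $w=t+s-h$ and
\[
\upbeta=\frac1h\int K(w-v)\,\uplambda_v\,\D v.
\]
By Lemma~\ref{Lhigh}, we can choose $c_4$ and $c_5$ so that $|\upbeta|\le\frac12\uppi$. Choose $s_0\ge6\E/a$ so large that $n\ge1$ and $h\le1$. Then $w\ge t+2s/3$.

By the Markov property,
\[
\uplambda_{v+h}=\uplambda_vP_h+\Prob_x\bigl(X(v+h)\in\cdot\,,\ v<\sigma\le v+h\bigr).
\]
Multiply by $K(w-v)/h$ and integrate over $v$. The last term contributes a measure of norm at most $h^{-1}\Exp_x\int_{\sigma-h}^\sigma|K(w-v)|\,\D v$. This is $\lesssim\mathcal E$, because $K$ is bounded and $|K|\lesssim\E^{-cs}$ on $[s/3,\infty)$. Moreover,
\[
K(w+h-v)-K(w-v)=\Ind_{(w,w+h]}(v)-\int_w^{w+h}k(w'-v)\,\D w'.
\]
We conclude that
\[
\Bigl\|\frac1h\int_w^{w+h}\Bigl(\uplambda_{w'}-\int k(w'-v)\uplambda_v\,\D v\Bigr)\D w'-(\upbeta P_h-\upbeta)\Bigr\|\lesssim\mathcal E.
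\]
For $v\ge t+s/3$ we have $\|\uplambda_v-\updelta_xP_v\|\le\mathcal E$. For smaller $v$ we have $w'-v\ge s/3$. So replacing $\uplambda_v$ by $\updelta_xP_v\Ind_{\{v\ge0\}}$ in the last display costs $O(\mathcal E)$. By Lemma~\ref{Llow}\,(ii), the convolution with $k$ may then be replaced by $\uppi$. Since $\upmu''=\uppi+\upbeta P_h-\upbeta$, this proves \eqref{shift}.
\end{proof}

\begin{remark}\label{Rbdd}
For fixed $x$ and $s$ we have $\limsup_{t\to\infty}\|\upmu'-\upmu''\|\lesssim V(x)\E^{-cs}$, even when $r$ is bounded. Indeed, $1/r(t)$ entered only through $\Prob_x(\sigma>t+s/3)$ and $\sum_j\delta^j|\upmu_j|([t,\infty))$, and both tend to zero. For the second, the convergence is uniform over $|f|\le1$: since $|\Exp_y[f(X(v));v<T]|\le\Prob_y(T>v)$, the $|\upmu_j|$ are dominated by measures that do not depend on $f$ and satisfy the bound in \eqref{series}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T1}]
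Put $\Delta_h(y)=\sup_{v\le h}\Exp_y[\dist(y,X(v))^p]$, so that $\omega_p(h)=\uppi(\Delta_h)$. By \eqref{growth}, \eqref{PG} and Jensen's inequality, $\Delta_h\lesssim G^{p/\eta}$ for $h\le1$. By \eqref{PG} and Scheff\'e's lemma, $G(X(v))\to G(y)$ in $\mathrm L^1(\Prob_y)$ as $v\downarrow0$. Hence $\Delta_h(y)\to0$, and so $\omega_p(h)\to0$, as $h\to0$. The triangle inequality gives $\Delta_{jh}\le j^{p-1}\sum_{l<j}P_{lh}\Delta_h$, whence
\begin{equation}\label{doub}
\omega_p(jh)\le j^p\,\omega_p(h),\qquad j=1,2,\dotsc.
\end{equation}

We first prove (ii). Let $s\ge s_0$, and take $h$, $\upbeta$, $\upmu'$, $\upmu''$ from Proposition~\ref{Pshift}. Note that $\upmu''\le2\uppi$. We use three couplings.

First, write $\uppi=(\frac12\uppi-\upbeta)+(\frac12\uppi+\upbeta)$. Keeping the first part in place and running the second for time $h$ gives
\[
\sW_p^p(\upmu'',\uppi)\le\omega_p(h).
\]
Second, keeping $\upmu'\wedge\upmu''$ in place and coupling the remainders arbitrarily gives
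\[
\sW_p^p(\upmu',\upmu'')\le2^{p-1}|\upmu'-\upmu''|\bigl(\dist(x_0,\cdot)^p\bigr).
\]
Third, coupling $X(t+s)$ with the position of the same path at a uniform time in $[t+s-h,t+s]$ gives
\[
\sW_p^p(\updelta_xP_{t+s},\upmu')\le\upmu'(\Delta_h)\le2\omega_p(h)+|\upmu'-\upmu''|(\Delta_h).
\]
Together with \eqref{doub}, these yield
\begin{equation}\label{final}
\sW_p^p(\updelta_xP_{t+s},\uppi)\lesssim\omega_p\bigl(\rho(c_4s)\bigr)+|\upmu'-\upmu''|\bigl(G^{p/\eta}\bigr).
\end{equation}
By Lemma~\ref{Lreg}\,(ii), $(\upmu'+\upmu'')(G)\lesssim V(x)$. H\"older's inequality and \eqref{shift} now give \eqref{main}. For $s<s_0$, \eqref{main} follows from $\sup_tP_tG(x)\lesssim V(x)$. Applying \eqref{main} with the times $(1-\epsilon)t$ and $\epsilon t$ gives \eqref{main2}, because $\log r(t)=o(t)$.

In case (iii), $G$ is comparable to $V$, and \eqref{drift} gives $P_vV\le\E^{-\gamma v}V+b/\gamma$. The measures $\upmu'P_v$ and $\upmu''P_v$ have the same form as $\upmu'$ and $\upmu''$, with $t+v$ and $\upbeta P_v$ in place of $t$ and $\upbeta$. So \eqref{final} applies to them, and
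\[
|\upmu'P_v-\upmu''P_v|(G)\lesssim\E^{-\gamma v}V(x)+\|\upmu'-\upmu''\|.
\]
Taking $v=s=t$ gives \eqref{main3} for large times. For bounded times it again follows from Lemma~\ref{Lreg}\,(ii).

We turn to (i). Suppose that $\psi>0$ on $(0,\infty)$. For the metric $\dist\wedge1$ and $p=1$, the three couplings bound the distance from $\updelta_xP_{t+s}$ to $\uppi$ by a multiple of $\omega_1(h)+\|\upmu'-\upmu''\|$. Let $t\to\infty$ and then $s\to\infty$. By Remark~\ref{Rbdd}, $\updelta_xP_t\to\uppi$ weakly.

For $\epsilon\in(0,1]$, $A>0$ and $t\ge1$, \eqref{PG} and \eqref{occ} give
\begin{align*}
P_tG(x)\le{}&\frac1\epsilon\int_{t-\epsilon}^tP_v(G\wedge A)(x)\,\D v+b\phi'(1)\epsilon\\
&+\frac{\mathrm{const}}\epsilon\Bigl(\uppi\bigl((G-A)^+\bigr)+\Exp_x\int_{T\wedge(t-1)}^TG(X(v))\,\D v\Bigr).
\end{align*}
Letting $t\to\infty$, $A\to\infty$ and $\epsilon\to0$, in this order, shows that $\limsup_tP_tG(x)\le\uppi(G)$. Hence $\limsup_tP_t(G-A)^+(x)\le\uppi((G-A)^+)$ for every $A$. By \eqref{growth}, the moments of order $\eta$ are uniformly integrable as $t\to\infty$. Together with weak convergence, this is equivalent to convergence in $\sW_\eta$ \cite[Theorem 6.9]{Villani}.

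Suppose instead that $\psi(\xi)=0$ for some $\xi>0$. Then $\zeta(\xi)=0$, so by \eqref{conj} there are $u_n$ with $|u_n|=1$ and $\|u_n-M_{\I\xi}u_n\|_2\to0$. By \eqref{Mbound}, $M_{\I\xi}$ has a bounded kernel with respect to $\upnu$, and is therefore compact on $\mathrm L^2(\upnu)$. A subsequence of $\{u_n\}$ converges to some $u$ with $|u|=1$ and $\Exp_\upnu Z(\xi,u)=1$.

By \eqref{appr} and \eqref{unim} with $\epsilon=0$, the function $g=M_{\I\xi}^2u$ satisfies $g=R_\xi g$ everywhere and $|g|=1$ $\uppi$-a.e. Differentiating
\[
P_tg=\E^{(1+\I\xi)t}\int_t^\infty\E^{-(1+\I\xi)v}P_vg\,\D v
\]
shows that $P_tg=\E^{\I\xi t}g$. Let $A$ be the Borel set of $x$ for which $\updelta_xP_t\to\uppi$ weakly. Then $\int_A\bar g\,P_tf\,\D\uppi$ converges for every bounded continuous $f$, and by density for every $f\in\mathrm L^1(\uppi)$. For $f=g$ it equals $\E^{\I\xi t}\uppi(A)$. Hence $\uppi(A)=0$.
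\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For $h\le1$, the probability of a jump before time $h$ is at most $h$, and that of no jump is at least $\E^{-1}$. Since $\alpha p\le1$, the modulus $\omega_p(h)$ has exact order $h^{\alpha p}$.

The functions $e_j(x)=\E^{2\pi\I jx}$ satisfy $P_te_j=\E^{t\lambda_j}e_j$, where $\lambda_j=2\pi\I j-1+\Exp\,e_j(J)$. In particular, $\Re\lambda_j=-\kappa_j$. Let $|g|\le1$, $\uppi(|g|)\ge\frac12$ and $\epsilon=\uppi(|g-R_\xi g|)$. The $j$th Fourier coefficient of $g-R_\xi g$ is $\I\xi-\lambda_j$ times that of $R_\xi g$. By Parseval's identity,
\[
\tfrac12-\epsilon\le\uppi\bigl(|R_\xi g|^2\bigr)^{1/2}\le\epsilon\Bigl(\sum_{j\in\mathbb Z}|\I\xi-\lambda_j|^{-2}\Bigr)^{1/2}
\]
whenever $\I\xi$ is not one of the $\lambda_j$. If $j$ is an integer nearest to $\xi/(2\pi)$, then $|\I\xi-\lambda_l|\ge2|l-j|$ for $l\ne j$. Hence $\psi(\xi)\ge c\min\{1,|\I\xi-\lambda_j|\}$.

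This gives $\psi(\xi)\ge c\xi$ for $0<\xi\le\pi$. For $\xi>\pi$ it gives $\psi(\xi)\ge c\kappa_j$, with $1\le j\le\xi$. So $\psi>0$ on $(0,\infty)$. Since $\tilde\rho(t)\ge\E^{-2t}$, we also obtain $\rho(t)\le\tilde\rho(ct)$.

For $j\ge1$, the function $e_j$ has mean zero and Lipschitz constant $\lesssim j^\alpha$ with respect to $\dist$. Therefore
\[
\sW_p(\updelta_xP_t,\uppi)\ge\sW_1(\updelta_xP_t,\uppi)\ge c\sup_{j\ge1}j^{-\alpha}\E^{-t\kappa_j}=c\,\tilde\rho(t/\alpha)^\alpha.
\]
On the other hand, \eqref{main3} and $\rho(t)\ge\E^{-2t}$ give $\sW_p^p(\updelta_xP_t,\uppi)\lesssim\rho(ct)^{\alpha p}$. Combining these two bounds with $\rho(t)\le\tilde\rho(ct)$ proves all the assertions.
\end{proof}

\section{Examples}\label{S3}

We first make Theorem~\ref{T1} explicit in two common regimes, and then apply it to renewal processes.

\subsection{Diophantine and Cram\'er conditions}

\begin{proposition}\label{P31}
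Assume \textup{(D)} and $\psi>0$ on $(0,\infty)$. Let $p\in[1,\eta]$, and suppose that $\omega_p(h)=O(h^\alpha)$ as $h\to0$ for some $\alpha>0$.
\begin{enumerate}
\item Suppose that $\phi(v)=v^\kappa$ with $\kappa\in(0,1)$, and $\inf_{\xi\ge1}\xi^\beta\psi(\xi)>0$ for some $\beta>0$. Then, for $t\ge1$,
\[
\sW_p^p(\updelta_xP_t,\uppi)\lesssim V(x)\,t^{-\frac\kappa{1-\kappa}(1-\frac p\eta)}+t^{-\alpha/\beta}.
\]
\item Suppose that $\phi'(v)\log v$ is bounded and $\inf_{\xi\ge1}\psi(\xi)>0$. Then
\[
\sW_p^p(\updelta_xP_t,\uppi)\lesssim V(x)\,r(t)^{-(1-p/\eta)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i), $r(t)$ has exact order $t^{\kappa/(1-\kappa)}$ and $\rho(t)\lesssim t^{-1/\beta}$. Apply \eqref{main2} with $\epsilon=\frac12$.

In case (ii), $\rho(s)\le\E^{-cs}$. Write the time as $t+s$ with $s=A\log(r(t)/r(0))$. For large $A$, the right side of \eqref{main} is $\lesssim V(x)r(t)^{-(1-p/\eta)}$. Since $r\lesssim\Phi^{-1}$, we also have $\log r(t+s)-\log r(t)\le s\,\phi'(\Phi^{-1}(t))\lesssim1$.
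\end{proof}

In case (ii) the rate known for aperiodic processes is recovered in full, although total variation convergence may fail.

\subsection{Residual lifetime processes}

Let $\tau>0$ be a random variable with $\Exp\tau^\theta<\infty$ for some $\theta\ge2$, and put $\varphi(\xi)=\Exp\,\E^{-\I\xi\tau}$. Let $X$ decrease at unit speed on $\X=[0,\infty)$, with the Euclidean metric. At the moment it would reach $0$, it jumps to an independent copy of $\tau$. The state $0$ then occurs only as a left limit; a process started there waits an exponential time before jumping. The invariant law is $\uppi(\D y)=\Prob(\tau>y)\,\D y/\Exp\tau$.

For $\beta>0$, consider the Diophantine condition of \cite{Car,Boyer},
\begin{equation}\label{dio}
\inf_{\xi\ge1}\xi^\beta\,|1-\varphi(\xi)|>0.
\end{equation}

\begin{proposition}\label{P32}
\begin{enumerate}
\item If \eqref{dio} holds, then for $p\in[1,\theta-1]$ and $t\ge1$,
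\[
\sW_p^p(\updelta_xP_t,\uppi)\lesssim(1+x)^\theta\,t^{-(\theta-1-p)}+t^{-1/\beta}.
\]
\item If $\theta\ge2+1/\beta$ and $x>0$, then $\sW_1(\updelta_xP_t,\uppi)=O(t^{-1/\beta})$ if and only if \eqref{dio} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose $\delta>0$ with $\Prob(\tau\le\delta)\le\frac12$. Choose a smooth $\chi$ with values in $[0,1]$ such that $\chi(0)=1$ and $\chi=0$ on $[\delta,\infty)$. Let
\[
V(y)=(1+y)^\theta+2\,\Exp[(1+\tau)^\theta]\,\chi(y).
\]
Then $\Exp V(\tau)\le V(0)$, so the jumps do not increase $V$ in the mean. Also, $V'=\theta V^{1-1/\theta}$ on $(\delta,\infty)$.

The set $C=[0,\delta]$ is petite: from $C$, with probability bounded below, the process jumps above $\delta$ and crosses $(0,\delta)$ at unit speed within a fixed time. So (D) holds with $\phi(v)=v^{1-1/\theta}$ and $\eta=\theta-1$. For $h\le1$ we have $\Delta_h(y)\le h^p$ if $y>h$, and $\Delta_h(y)\lesssim1$ otherwise. Hence $\omega_p(h)\lesssim h$.

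We claim that $|1-\varphi(\xi)|\lesssim\psi(\xi)$. Let $|g|\le1$ and $\uppi(|g|)\ge\frac12$. Put $f=R_\xi g$, $\epsilon=\uppi(|g-f|)$ and $z=\Exp f(\tau)$. Conditioning on the first jump shows that $f'+\I\xi f=g-f$ a.e.\ and $f(0+)=z$. Thus
\[
|f(y)-z\E^{-\I\xi y}|\le\int_0^y|g-f|,\qquad y>0.
\]
Taking $y=\tau$ and expectations gives $|z|\,|1-\varphi(\xi)|\le\epsilon\,\Exp\tau$. Choose $A$ with $\uppi((A,\infty))=\frac18$. The density of $\uppi$ is bounded below on $(0,A]$, so $\frac12-\epsilon\le\uppi(|f|)\le\frac18+|z|+O(\epsilon)$. Hence $|z|\ge\frac14$ when $\epsilon$ is small, which proves the claim.

If $\varphi(\xi)=1$, then $\varphi=1$ at all multiples of $\xi$. So \eqref{dio} implies $\psi>0$ on $(0,\infty)$, and Proposition~\ref{P31}\,(i) applies.

(ii) Sufficiency follows from (i). For necessity, let $\xi\ge1$ and $f(y)=\E^{-\I\xi y}$. The process $\E^{-\I\xi t}f(X(t))$ is constant between jumps, and at each jump it is multiplied by an independent copy of $\E^{-\I\xi\tau}$. The expected number of jumps by time $t$ is $O(1+t)$, and $|\uppi(f)|=|1-\varphi(\xi)|/(\xi\,\Exp\tau)$. As $f$ is $\xi$-Lipschitz,
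\[
\xi\,\sW_1(\updelta_xP_t,\uppi)\ge1-\mathrm{const}\cdot(1+t)\,|1-\varphi(\xi)|.
\]
Taking $t$ to be a large constant multiple of $\xi^\beta$ makes the left side at most $\frac12$, and gives \eqref{dio}.
\end{proof}

If $\tau$ takes the values $1$ and $\sqrt2$, then \eqref{dio} holds with $\beta=2$, because $\sqrt2$ is badly approximable. So $\sW_1(\updelta_xP_t,\uppi)=O(t^{-1/2})$, whereas $\|\updelta_xP_t-\uppi\|=2$ for all $t$.

\section{Concluding remarks}\label{S4}

Theorem~\ref{T1} concerns continuous time only. In discrete time, a periodic positive Harris chain has distinct limits along the residue classes of its period, so aperiodicity cannot be removed.

Two questions are not settled here. First, \eqref{main} sets aside a time $s$ for the phase to mix. This costs only a constant factor when $r$ is polynomial, and in the setting of Proposition~\ref{P31}\,(ii). In general we obtain $r((1-\epsilon)t)$ rather than $r(t)$, and we do not know the least delay that suffices.

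Second, Theorem~\ref{T2} shows that $\omega_p(\rho(ct))$ cannot be improved as a general bound, apart from the constants. For a particular process and metric it may still be pessimistic; for aperiodic processes it is not needed at all. Since Proposition~\ref{Pshift} does not involve the metric, sharper bounds in specific models can be sought by improving the couplings that lead to \eqref{final}.

\end{document}
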